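\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\A{\mathscr{A}}
\def\X{\mathcal{X}}
\def\ka{\kappa}
\def\ep{\epsilon}
\def\tr{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf Global Attractor for Forced KdV Equation\\ with Sign-Changing Damping\\ down to $H^{-1}(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}\quad
We study the periodic forced Korteweg--de Vries equation with a mean-preserving damping whose coefficient $a\in H^1(\T)$ may vanish, or be negative, on most of the circle. For $-1\le s<0$ and every time-independent force $f\in\dot H^{-1}(\T)$, we prove that the equation is globally well-posed in $\dot H^s(\T)$, and that it has a global attractor if and only if $\int_\T a>0$. The attractor has finite fractal dimension, and it is compact in $H^{s+3}(\T)$ when $f\in\dot H^s(\T)$.}

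\medskip
\noindent{\small{\bf Keywords:} Korteweg--de Vries equation, attractor, indefinite damping, Gardner transform, Birkhoff coordinates.}

\medskip
\noindent{\small{\bf MR Subject Classification:} 35Q53, 35B41}

\section{Introduction}

This paper concerns the large time dynamics of the damped and forced Korteweg--de Vries (KdV) equation
\begin{align}
&\partial_tu+\partial_x^3u+\tfrac12\partial_xu^2+au-[au]=f,\qquad x\in\T,\ t>0,\label{KdV}\\
&u(x,0)=u_0(x)\in\dot H^s(\T).\label{data}
\end{align}
Here $\T=\R/2\pi\Z$, $[g]=\frac1{2\pi}\int_\T g$, and $\dot H^s(\T)=\{g\in H^s(\T):[g]=0\}$. The functions $u$, $a=a(x)$ and $f=f(x)$ are real, and $[f]=0$. The constant $[au]$ keeps the mean of $u$ equal to zero. It does not enter the energy identity $\frac12\frac d{dt}\int u^2=-\int au^2+\int fu$. We write
$$\gamma=[a].$$
If $a\equiv\gamma>0$, then \eqref{KdV} is the usual weakly damped equation. We impose no sign condition on $a$.

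For $a=f=0$, well-posedness was proved by Bourgain \cite{B} for $s\ge0$, in \cite{KPV,CKSTT} for $s\ge-1/2$, and by Kappeler and Topalov \cite{KT} for $s\ge-1$; see also Killip and Vi\c san \cite{KV}. Molinet \cite{Mo} showed that it fails for $s<-1$. For constant $a>0$, the study of attractors goes back to Ghidaglia \cite{Gh}. With $f\in\dot L^2$, an attractor compact in $H^3$ was obtained by Goubet \cite{Go} for $s=0$ and by Tsugawa \cite{Ts} for $s>-3/8$. Li and Wu \cite{LW} treated $-1/2<s<0$ and $f\in\dot H^s$, and proved compactness in $H^{s+3}$. For $f\in\dot L^2$, Yang \cite{Y} then reached $s=-1/2$, and Shan \cite{Sh} recently reached $s=-1$. Uniqueness in $H^{-1}$ is not proved in \cite{Sh}, where the attractor is that of a multivalued semiflow. Localized mean-preserving damping has been studied in control theory, for the unforced equation with $s\ge0$ \cite{RZ,LRZ}. There the feedback is dissipative, and the decay estimates depend on the size of the data.

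We extend the theorem of Li and Wu in two directions. The assumption that $a$ is a positive constant is replaced by $\gamma>0$, which we show to be necessary and sufficient. The range of $s$ is extended down to $s=-1$, with a single-valued continuous semigroup and with forces in $\dot H^{-1}$.

The reason why only the mean of $a$ matters is that $u^2/2$ is the nonlinear part of the flux of $u$. If $\phi'=a-\gamma$, then $\int(a-\gamma)u^2$ equals $2\frac d{dt}\int\phi u$ up to terms that are at most linear in $u$. In Section 3 we carry this observation to $H^{-1}$ by means of the Gardner transform \cite{MGK}. The weighted norms used there come from \cite{KVZ,KV}, and $u$ is replaced by a form of the reciprocal Green's function, whose conservation law is central in \cite{KV}. For constant damping, a dissipative estimate in these norms is in \cite{Sh}, as are the $L^2$ bound deduced from it and the use of Birkhoff coordinates.

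Uniqueness is proved in Section 4. The difficulty is that the $n$th frequency of the integrable flow is sensitive, by a factor $n$, to the $n$th action. We recover this factor by three normal forms for the actions, which treat the mean of $a$, its oscillating part, and the force. In Section 5 we construct the attractor and bound the time derivative on it, which gives the smoothing. We do not treat the damping $au$ without the term $[au]$, for which the mean of $u$ evolves.

{\bf Notations.} $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$. Constants may always depend on $s$ and on upper bounds for $\|a\|_{H^1}$ and $\|f\|_{H^{-1}}$. We write $g=\sum g_ke^{ikx}$, $g'=\partial_xg$, $\|g\|_p=\|g\|_{L^p(\T)}$ and $\langle k\rangle=(1+k^2)^{1/2}$. Integrals without a differential are over $\T$. $P_N$ is the projection onto $|k|\le N$, and $Q_N=1-P_N$. Negative powers of $\partial_x$ act on functions of mean zero.

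Since $u^2$ is not defined in $H^{-1}$, solutions are understood as limits, as in \cite{KT,KV}. We call $u\in C([0,\infty);\dot H^s)$ the {\it solution} of \eqref{KdV}, \eqref{data} if, for {\it every} sequence of smooth triples converging to $(u_0,f,a)$ in $\dot H^s\times\dot H^{-1}\times H^1$, the classical solutions converge to $u$ in $C([0,T];H^s)$ for all $T$. Our result is the following.

\begin{thm}\label{main}
Let $-1\le s<0$, $a\in H^1(\T)$ and $f\in\dot H^{-1}(\T)$.
\begin{enumerate}
\item[(i)] For every $u_0\in\dot H^s(\T)$, \eqref{KdV}, \eqref{data} has a solution $S(t)u_0$, and $S(t)$ is a continuous semigroup on $\dot H^s(\T)$.
\item[(ii)] $S(t)$ has a global attractor $\A$ in $\dot H^s(\T)$ if and only if $\int_\T a>0$.
\item[(iii)] In that case $\A$ does not depend on $s$ and has finite fractal dimension in $L^2(\T)$, and $\A-\partial_x^{-3}f$ is bounded in $H^3(\T)$. In particular, if $f\in\dot H^s(\T)$, then $\A$ is compact in $H^{s+3}(\T)$.
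\end{enumerate}
\end{thm}

\noindent{\it Remark.} By \cite{Mo}, part (i) does not extend to $s<-1$. The space $H^1$ is exactly the space of multipliers of $H^{-1}$. By (iii), the gain of three derivatives over $f$ cannot be improved.

\section{Function Spaces and Preliminary Estimates}

We put $u=-6q$ and rename $-f/6$ as $f$. The equation becomes
\begin{equation}\label{q}
q_t=-q'''+6qq'+\mathcal P(q),\qquad \mathcal P(q)=f-aq+[aq].
\end{equation}

\subsection{The Gardner Transform}

For $\ka\ge1$ let
$$\Lambda_\pm=(\partial_x\pm2\ka)^{-1},\qquad \Lambda=(4\ka^2-\partial_x^2)^{-1},\qquad |g|_\ka=\|\Lambda_+g\|_2=\|\Lambda_-g\|_2 .$$
Then $\Lambda=-\Lambda_+\Lambda_-$ and $\Lambda_+-\Lambda_-=4\ka\Lambda$. The convolution kernel of $\Lambda_\pm$ has $L^p$ norm $O(\ka^{-1/p})$, so
\begin{equation}\label{kernel}
\|\Lambda_\pm\|_{L^2\to L^2}\lesssim\ka^{-1},\quad
\|\Lambda_\pm\|_{L^1\to L^2}+\|\Lambda_\pm\|_{L^2\to L^\infty}\lesssim\ka^{-\frac12},\quad
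\|\Lambda_\pm\|_{L^1\to L^\infty}\lesssim1 .
\end{equation}
For $N\ge1$ let $\|g\|_{s,N}^2=\sum(|k|+N)^{2s}|g_k|^2$. A set is precompact in $H^s$, $s<0$, if and only if $\|g\|_{s,N}\to0$ uniformly on it as $N\to\infty$. Summing geometric series gives
\begin{equation}\label{equiv}
\|g\|_{-1,N}\sim|g|_N,\qquad
\|g\|_{s,N}^2\sim\sum_{\ka=N,2N,4N,\dots}\ka^{2s+2}|g|_\ka^2\quad(-1<s<0).
\end{equation}

\begin{lem}\label{gardner}
There is an absolute constant $\ep_0>0$ such that, if $|q|_\ka\le\ep_0\ka^{1/2}$, each of the equations
\begin{equation}\label{G}
q=w_\pm'\pm2\ka w_\pm+w_\pm^2
\end{equation}
has a unique solution with $\|w_\pm\|_2\le2\ep_0\ka^{1/2}$. The operators $\mathcal R_\pm=(\partial_x\pm2\ka+2w_\pm)^{-1}:H^{-1}\to L^2$ exist, $w_\pm$ and $\mathcal R_\pm$ are Lipschitz functions of $q\in H^{-1}$, and
\begin{equation}\label{Gest}
\|w_\pm-\Lambda_\pm q\|_2\lesssim\ka^{-\frac12}|q|_\ka^2,\qquad
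\|(\mathcal R_\pm-\Lambda_\pm)g\|_2\lesssim\ka^{-\frac12}|q|_\ka|g|_\ka .
\end{equation}
If $q$ is a smooth solution of \eqref{q}, then $w_\pm$ are smooth and
\begin{equation}\label{w}
\partial_tw_\pm=-w_\pm'''+(2w_\pm^3\pm6\ka w_\pm^2)'+h_\pm,\qquad h_\pm=\mathcal R_\pm\mathcal P(q).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{kernel}, $w\mapsto\Lambda_\pm(q-w^2)$ is a contraction of the stated ball, and $\mathcal R_\pm=(1+2\Lambda_\pm w_\pm)^{-1}\Lambda_\pm$ is given by a Neumann series. This yields \eqref{Gest} and the Lipschitz bounds. Smoothness follows by bootstrapping in \eqref{G}. Finally, \eqref{w} follows from $\partial_tw_\pm=\mathcal R_\pm q_t$ and Gardner's identity
$$-q'''+6qq'=(\partial_x\pm2\ka+2w_\pm)\big(-w_\pm'''+(2w_\pm^3\pm6\ka w_\pm^2)'\big).$$
\end{proof}

\subsection{Bourgain Spaces}

Let $\|v\|_{X_{s,b}}=\|\langle k\rangle^s\langle\tau-k^3\rangle^b\hat v\|_{\ell^2_kL^2_\tau}$, and
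$$\|v\|_Y=\|v\|_{X_{0,\frac12}}+\|\hat v\|_{\ell_k^2L^1_\tau},\qquad
\|v\|_Z=\|v\|_{X_{0,-\frac12}}+\|\langle\tau-k^3\rangle^{-1}\hat v\|_{\ell_k^2L^1_\tau}.$$
The space $Y(I)\subset C(I;L^2)$ consists of restrictions to a time interval $I$. We recall from \cite{B} that $\|v\|_{L^4_{xt}}\lesssim\|v\|_{X_{0,1/3}}$.

\begin{lem}\label{tri}
If $v$ has zero $x$-mean for all $t$, then
$$\Big|\iint W\,\partial_x(v^2)\,dxdt\Big|\lesssim\|W\|_{X_{0,\frac12}}\|v\|_{X_{0,\frac12}}\|v\|_{X_{-\frac12,\frac12}}.$$
\end{lem}

\begin{proof}
Let $k_1,k_2\ne0$ be the frequencies of the two factors $v$, and $k_3=-k_1-k_2$ that of $W$. The largest of the three numbers $\langle\tau_j-k_j^3\rangle$, call it $\mu$, is at least $|k_1k_2k_3|$. Hence $|k_3|\le(|k_1|^{-1/2}+|k_2|^{-1/2})\mu^{1/2}$. Replace the Fourier transforms by their moduli, put the factor carrying $\mu^{1/2}$ in $L^2_{xt}$, and put the other two in $L^4_{xt}$.
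\end{proof}

\begin{lem}\label{L2}
For $R>0$ there is $\delta\in(0,1)$ such that, if $t_0\in I$, $|I|\le\delta$, $[q(t_0)]=0$ and $\|q(t_0)\|_2\le R$, then \eqref{q} has a unique solution in $Y(I)$. It is a bounded Lipschitz function of $(q(t_0),f,a)\in\dot L^2\times\dot H^{-1}\times H^1$. If these three functions are smooth, the solution is smooth and global.
\end{lem}

\begin{proof}
This is Bourgain's contraction argument with persistence of regularity; see \cite{B,CKSTT,Go}. For a time cutoff $\psi$, the truncated Duhamel operator maps $Z$ to $Y$, and $\|\psi(t/\delta)(v_1v_2)'\|_Z\lesssim\delta^c\|v_1\|_Y\|v_2\|_Y$ for mean-zero $v_j$, with some $c>0$. The two additional terms satisfy
$$\|\psi(t)f\|_Z\lesssim\|f\|_{H^{-3/2}},\qquad
\|\psi(t/\delta)(av-[av])\|_Z\lesssim\delta^{\frac12}\|a\|_\infty\|v\|_Y .$$
The first bound holds because $\hat\psi$ decays rapidly, and the second because $L^2_{xt}\subset Z$. Smooth solutions are global since $\frac d{dt}\|q\|_2\le\|a\|_\infty\|q\|_2+\|f\|_2$.
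\end{proof}

\subsection{Birkhoff Coordinates}

The matrices
$$\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathsf Y=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
\mathsf J=\begin{pmatrix}-i&0\\0&i\end{pmatrix}$$
anticommute, and $\mathsf X^2=\mathsf Y^2=-\mathsf J^2=1$, $\mathsf{XY}=\mathsf J$, $\mathsf{XJ}=\mathsf Y$, $\mathsf{JY}=\mathsf X$. For $\varphi\in L^2(\T;\C)$ consider the Zakharov--Shabat system
$$\psi'=U\psi,\qquad U=z\mathsf J+(\operatorname{Re}\varphi)\mathsf X+(\operatorname{Im}\varphi)\mathsf Y,$$
and let $M(x,z)$ be its transfer matrix from $x$ to $x+2\pi$. We use the following standard facts \cite{GK}. The zeros of $(\tr M)^2-4$ are real and form pairs $z_n^-\le z_n^+$, $n\in\Z$. If $z_n^-=z_n^+$, then $M(x,z_n^+)=\pm1$. In the strip $|\operatorname{Im}z|\le1$, $M$ and each of its derivatives in $\varphi$ are bounded on bounded sets of $L^2$. Moreover, as $|n|\to\infty$ and as $|z|\to\infty$ in this strip,
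$$z_n^\pm=\tfrac n2+o(1),\qquad M=e^{2\pi z\mathsf J}+o(1).$$
These errors can be made small uniformly in $x$ and for all $\varphi$ in a neighborhood of a given compact set. So for large $|n|$, on the annulus $\frac18\le|z-\frac n2|\le\frac38$, we can write
\begin{equation}\label{MN}
M=\cos p+\mathsf N\sin p,\qquad \mathsf N=A\mathsf X+B\mathsf Y+D\mathsf J,\qquad \mathsf N^2=-1,
\end{equation}
where $p(z)$ and $\mathsf N(x,z)$ are holomorphic in $z$ and close to $2\pi z$ and $\mathsf J$. We write $\oint_n$ for the integral in $dz$ over the circle $|z-\frac n2|=\frac14$.

The next statement collects results of Gr\'ebert and Kappeler \cite{GK} and of Kappeler and Molnar \cite[Sections 1--3]{KM}, rescaled to period $2\pi$.

\begin{prop}[\cite{GK,KM}]\label{birk}
There are a real analytic diffeomorphism $\Phi:L^2(\T;\C)\to\ell^2(\Z;\C)$, $\varphi\mapsto\zeta$, and real functions $\omega_n(\zeta)$ with the following properties.
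\begin{enumerate}
\item[(a)] $\zeta_n=0$ if and only if $z_n^-=z_n^+$. For large $|n|$, $\oint_np=c_0|\zeta_n|^2$ with an absolute constant $c_0\ne0$.
\item[(b)] The map $\zeta\mapsto(\omega_n/\langle n\rangle)_n$ is real analytic from $\ell^2$ to $\ell^2$.
\item[(c)] The $\omega_n$ depend only on the actions $J_k=|\zeta_k|^2$. On sequences supported in $|k|\le N$, they are, for $|n|\le N$, the partial derivatives $\partial/\partial J_n$ of one smooth function of the actions.
\item[(d)] If $r$ is smooth and real and $\zeta=\Phi(r)$, then $d\Phi(r)$ maps $-r'''+6(r^2-[r^2])r'$ to the sequence $\big(-i(n^3+\omega_n)\zeta_n\big)_n$.
\end{enumerate}
\end{prop}

In the notation of \cite{KM}, $\omega_n$ is $\omega_n^{(4)\star}$, and the function in (c) is $H_4-6H_1H_2-\sum(2\pi k)^3I_k$.

Every compact subset of $\ell^2$ lies in a compact convex set of the form
\begin{equation}\label{K}
\mathcal K=\Big\{\zeta:\ \sum_{|k|\ge N}|\zeta_k|^2\le\ep_N\ \text{ for all }N\ge0\Big\},\qquad \ep_N\to0 .
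\end{equation}

\begin{lem}\label{freq}
For $\zeta,\tilde\zeta\in\mathcal K$,
$$\sup_n|\omega_n(\zeta)-\omega_n(\tilde\zeta)|\le C(\mathcal K)\,\big\|\langle k\rangle(|\zeta_k|^2-|\tilde\zeta_k|^2)\big\|_{\ell^2_k}.$$
\end{lem}

\begin{proof}
Fix $n$. By truncation and continuity we may assume that both sequences are supported in $|k|\le N$, with $N\ge|n|$. Consider real sequences $\xi\in\mathcal K$ with this support, so that $J_k=\xi_k^2$. The map $\Omega=(\omega_k/\langle k\rangle)_k$ is even in $\xi_n$. Hence $\partial_{J_n}\Omega=(2\xi_n)^{-1}\partial_{\xi_n}\Omega$ has $\ell^2$ norm at most $\sup_{\mathcal K}\|d^2\Omega\|$, which is finite by (b). By (c), $\partial_{J_k}\omega_n=\partial_{J_n}\omega_k$. Therefore
$$\sum_{|k|\le N}\langle k\rangle^{-2}|\partial_{J_k}\omega_n|^2\le C(\mathcal K)^2 .$$
The actions of the elements of $\mathcal K$ form a convex set. Integrate along a segment in this set and apply the Cauchy--Schwarz inequality.
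\end{proof}

\section{A Priori Estimates}

In this section $a$ and $f$ are smooth, and $q$ is a smooth mean-zero solution of \eqref{q} with initial value $q_0$.

\subsection{The Dissipative Estimate}

\begin{prop}\label{diss}
Let $R,T>0$ and $0<\ep<1$. There are $\ka_0=\ka_0(R,T,\ep)$ and $C_0=C_0(T,\ep)$ such that, if $\|q_0\|_{H^{-1}}\le R$, $\ka\ge\ka_0$ and $0\le t\le T$, then $|q(t)|_\ka\le\ep_0\ka^{1/2}$ and
\begin{equation}\label{twosided}
\tfrac12e^{-(\gamma+\ep)t}|q_0|_\ka-\frac{C_0}\ka\ \le\ |q(t)|_\ka\ \le\ 2e^{-(\gamma-\ep)t}|q_0|_\ka+\frac{C_0}\ka .
\end{equation}
If $\ep<\gamma$, the dependence of $\ka_0$ and $C_0$ on $T$ can be replaced by dependence on $\gamma-\ep$.
\end{prop}

\begin{proof}
Put $\ell=|q(t)|_\ka$ and $\theta=\ka^{-1/2}(1+\ell)$. We work on a time interval on which $\theta\le\theta_0$, where $\theta_0\le\ep_0$ will be chosen below.

{\bf Step 1: the energy.} By \eqref{G},
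$$aq=(\partial_x\pm2\ka+2w_\pm)(aw_\pm)-a'w_\pm-aw_\pm^2 .$$
The last two terms are $O(\ell+\ell^2)$ in $L^1$, and $|[aq]|\lesssim\ka\ell$. So \eqref{kernel} and \eqref{Gest} give
\begin{equation}\label{h}
h_\pm=-aw_\pm+\Lambda_\pm f\pm\frac{[aq]}{2\ka}+O_{L^2}(\theta\ell).
\end{equation}
Since $[q]=0$, integrating \eqref{G} shows that $\int w_\pm=O(\ell^2/\ka)$. Let $E=\frac12\int(w_+^2+w_-^2)$. By \eqref{w}, \eqref{h} and \eqref{Gest},
\begin{equation}\label{E}
\frac{dE}{dt}=\int(w_+h_++w_-h_-)=-\int a(w_+^2+w_-^2)+2\int f\Lambda q+O(\theta\ell^2).
\end{equation}

{\bf Step 2: the flux.} Let $g=w_+-w_-$. From $w_\pm=\Lambda_\pm(q-w_\pm^2)$ we get
$$g=4\ka\Lambda q-\Lambda_+w_+^2+\Lambda_-w_-^2=4\ka\Lambda q-\Lambda_+\big(g(w_++w_-)\big)-4\ka\Lambda w_-^2 .$$
The first formula and \eqref{kernel} give $\|g\|_\infty\lesssim\ka^{1/2}\ell$. Let $\phi$ be a function of $x$ with $\|\phi\|_{H^2}\lesssim1$. By \eqref{w},
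$$\frac d{dt}\int\phi g=\int\phi'''g-6\ka\int\phi'(w_+^2+w_-^2)-2\int\phi'(w_+^3-w_-^3)+\int\phi(h_+-h_-).$$
The second formula for $g$ shows that
$$\Big|\int\phi'''(g-4\ka\Lambda q)\Big|\lesssim|\phi'''|_\ka\big(\|g\|_\infty\ell+\ka|w_-^2|_\ka\big)\lesssim\ka^{\frac12}\ell^2 .$$
The cubic term contains the factor $g$, so it is $O(\ka^{1/2}\ell^3)$. By \eqref{h}, the last term is $4\ka\int f\Lambda\phi+O(\ell)=O(\ka^{-1}+\ell)$. Thus
\begin{equation}\label{flux}
\frac1\ka\frac d{dt}\int\phi g=4\int\phi'''\Lambda q-6\int\phi'(w_+^2+w_-^2)+O\Big(\theta\ell^2+\frac\ell\ka+\frac1{\ka^2}\Big).
\end{equation}

{\bf Step 3: the modified energy.} For $L\ge1$ define the mean-zero function $\phi$ by
$$\phi'=\tfrac16P_L(a-\gamma)+\tfrac12\partial_x^{-2}Q_Lf .$$
Then $\|\phi\|_{H^2}\lesssim1$ uniformly in $L$, and
$$\|a-6\phi'-\gamma\|_\infty\lesssim L^{-\frac12},\qquad \|2f-4\phi'''\|_2\lesssim L .$$
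Let $\mathcal E=E-\ka^{-1}\int\phi g$. Subtracting \eqref{flux} from \eqref{E}, and using $\|\Lambda q\|_2\lesssim\ell/\ka$, we obtain
$$|\mathcal E-\ell^2|\lesssim\theta\ell^2+\frac\ell\ka,\qquad
\Big|\frac{d\mathcal E}{dt}+2\gamma\mathcal E\Big|\lesssim(L^{-\frac12}+\theta)\ell^2+\frac{L\ell}\ka+\frac1{\ka^2}.$$
Choose $L$ large and $\theta_0$ small in terms of $\ep$. Young's inequality gives
$$\tfrac12\ell^2-C\ka^{-2}\le\mathcal E\le2\ell^2+C\ka^{-2},\qquad
\Big|\frac{d\mathcal E}{dt}+2\gamma\mathcal E\Big|\le2\ep\mathcal E+C(\ep)\ka^{-2}.$$
Gronwall's inequality now yields \eqref{twosided} as long as $\theta\le\theta_0$. The upper bound in \eqref{twosided} controls $\ell$ independently of $\ka$. Hence $\theta\le\theta_0/2$ if $\ka_0$ is large, and a continuity argument covers $[0,T]$. If $\ep<\gamma$, all these bounds are uniform in $T$.
\end{proof}

By \eqref{equiv} and \eqref{twosided}, for $-1\le s<0$ and $N\ge\ka_0$,
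\begin{equation}\label{tail}
\|q(t)\|_{s,N}\lesssim e^{-(\gamma-\ep)t}\|q_0\|_{s,N}+C_0N^s .
\end{equation}

\subsection{The Space-Time Estimate}

Fix $R$, $T$ and $\ka=\ka_0(R,T,\frac12)$. Until the end of Section 4, constants may depend on them. Put $r=\ka+w_+$ and $h=h_+$. Both are bounded in $L^2$ on $[0,T]$, and
\begin{equation}\label{r}
\begin{gathered}
q=r'+r^2-\ka^2,\qquad [r^2]=\ka^2,\qquad h'+2rh=\mathcal P(q),\\
r_t=\X(r)+h,\qquad \X(r)=-r'''+6(r^2-\ka^2)r' .
\end{gathered}
\end{equation}
For $h=0$ the next estimate is due to Molinet \cite{Mo}. We prove it by one differentiation by parts, in the spirit of \cite{BIT}.

\begin{lem}\label{L4}
$\int_0^T\|r\|_4^4\,dt\lesssim1$.
\end{lem}

\begin{proof}
If $k_1+\dots+k_4=0$, then $\alpha:=\sum k_j^3=-3(k_1+k_2)(k_1+k_3)(k_2+k_3)$, and the three factors add up to $-2k_4$. Let $\sum^*$ denote the sum over such quadruples with $\alpha\ne0$. By symmetry and the embedding $\ell^2*\ell^{4/3}\subset\ell^4$,
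\begin{equation}\label{sum}
{\sum}^*\frac{\langle k_4\rangle}{|\alpha|}|r_{k_1}r_{k_2}r_{k_3}|
\lesssim\sum_k|r_k|\Big(\sum_{m\ne-k}\frac{|r_m|}{|k+m|}\Big)^2\lesssim\|r\|_2^3\lesssim1 .
\end{equation}
So $\mathcal N=\sum^*(i\alpha)^{-1}r_{k_1}r_{k_2}r_{k_3}r_{k_4}$ is bounded. By \eqref{r},
$$\frac{d\mathcal N}{dt}={\sum}^*r_{k_1}r_{k_2}r_{k_3}r_{k_4}
+4{\sum}^*\frac{r_{k_1}r_{k_2}r_{k_3}}{i\alpha}\big(2ik_4(r^3)_{k_4}+h_{k_4}\big).$$
The first sum is $[r^4]+O(\|r\|_2^4)$. By \eqref{sum} the second is $O(1+\|r\|_3^3)$, and $\|r\|_3^3\le\|r\|_2\|r\|_4^2$. Hence $\int_0^T\|r\|_4^4\,dt\lesssim1+\int_0^T\|r\|_4^2\,dt$, which proves the lemma.
\end{proof}

\section{Well-posedness}

Let $\zeta=\Phi(r)$. By \eqref{r} and Proposition \ref{birk}(d), a smooth solution satisfies
\begin{equation}\label{ode}
\frac{d\zeta_n}{dt}=-i(n^3+\omega_n)\zeta_n+\eta_n,\qquad \eta=d\Phi(r)h .
\end{equation}
The term $\eta\in\ell^2$ is a Lipschitz function of $r$ on compact subsets of the ball in Lemma \ref{gardner}. In view of Lemma \ref{freq}, we need to control differences of the sequence $n|\zeta_n|^2$ in $\ell^2$.

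\subsection{Admissible Sequences}

Fix a set $\mathcal K$ as in \eqref{K}, and let $\mathcal U$ be the sum of $\mathcal K$ and a small open ball centered at $0$. We take the ball so small and $n_0$ so large that $\Phi^{-1}$ is bounded in $C^3(\mathcal U)$, and that \eqref{MN} and $|z_n^\pm-\frac n2|<\frac18$ hold on $\mathcal U$ for $|n|\ge n_0$. On $\mathcal U$, $r$ stands for $\operatorname{Re}\Phi^{-1}(\zeta)$.

A sequence $(G_n)_{|n|\ge n_0}$ of maps from $\mathcal U$ to a Banach space is called {\it admissible} if it is bounded in $C^3(\mathcal U)$ and $G_n(\zeta)=0$ whenever $\zeta_n=0$.

\begin{lem}\label{adm}
If $(G_n)$ is admissible, then $\zeta\mapsto(G_n(\zeta))_n$ and $(\zeta,\eta)\mapsto(dG_n(\zeta)\eta)_n$ are bounded and Lipschitz in the $\ell^2_n$ norm, for $\zeta\in\mathcal U$ and $\eta$ in a bounded set of $\ell^2$.
\end{lem}

\begin{proof}
The set $\mathcal U$ is convex, and it is preserved when $\zeta_n$ is multiplied by a number in $[0,1]$. So $G_n=(\operatorname{Re}\zeta_n)G_n^1+(\operatorname{Im}\zeta_n)G_n^2$, with $G_n^j$ bounded in $C^2$. It follows that
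\begin{gather*}
\|G_n\|\lesssim|\zeta_n|,\qquad \|dG_n\,\eta\|\lesssim|\eta_n|+|\zeta_n|\|\eta\|,\\
\|d^2G_n(\eta,\tilde\eta)\|\lesssim|\eta_n|\|\tilde\eta\|+|\tilde\eta_n|\|\eta\|+|\zeta_n|\|\eta\|\|\tilde\eta\| .
\end{gather*}
Now take $\ell^2$ norms in $n$.
\end{proof}

Since $\mathsf N$ is close to $\mathsf J$, there are a unique column $\mathbf e$ with second entry $1$ and a unique row $\mathbf f$ such that
$$\mathsf N\mathbf e=i\mathbf e,\qquad \mathbf f\mathsf N=i\mathbf f,\qquad \mathbf f\mathbf e=1 .$$
They are holomorphic functions of $\mathsf N$, and $\mathbf e\mathbf f=\frac12(1-i\mathsf N)$. Put $\sigma=\mathbf f\,\partial_z\mathbf e$.

Let $W$ be one of $A$, $B$, $D$, $\sigma$, $p-2\pi z$. On the circles of integration, $W$ is bounded in $C^3(\mathcal U;C(\T))$ uniformly in $n$. Suppose that $\zeta_n=0$. Then $\sin p$ extends holomorphically to the disc $|z-\frac n2|\le\frac38$ with one simple zero, at which $M-\cos p$ also vanishes. Hence $p$ and $\mathsf N$ extend to the disc. By the maximum principle $\mathsf N$ stays close to $\mathsf J$ there, so $\sigma$ extends as well. Cauchy's theorem therefore shows that
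\begin{equation}\label{ex}
\oint_n\int\beta_n\,r^jW\qquad(j=0,1,2)
\end{equation}
is admissible whenever $\beta_n(x,z)$ is holomorphic in the disc and uniformly bounded in $L^1_x$, $L^2_x$, $L^\infty_x$ for $j=0,1,2$ respectively. In the same way $\oint_n\beta_nW$ is admissible with values in $C(\T)$ if $\beta_n$ is holomorphic and uniformly bounded in $C(\T)$.

\subsection{Evolution of the Actions}

For $|n|\ge n_0$ let $I_n=\oint_nzp$. By Proposition \ref{birk}(a),
\begin{equation}\label{In}
I_n=\frac{c_0}2\,n|\zeta_n|^2+\oint_n\Big(z-\frac n2\Big)(p-2\pi z),
\end{equation}
and the last term is admissible.

\begin{prop}\label{action}
There are admissible sequences $K_n$, $R_n$ with values in $\C$ and $G_n$ with values in $C(\T)$, depending linearly and boundedly on $(a,f)\in H^1\times\dot H^{-1}$, such that every smooth solution with $\zeta(t)\in\mathcal K$ satisfies
\begin{equation}\label{act}
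\frac d{dt}(I_n-K_n)=-2\gamma I_n+R_n+\int r^3G_n-dK_n\,\eta .
\end{equation}
\end{prop}

\begin{proof}
We write $\X$ also for the derivative along the vector field $\X(r)$, and $\equiv$ for equality up to an admissible sequence.

{\bf Step 1: identities.} The equation $\mathsf N'=U\mathsf N-\mathsf NU$ reads
\begin{equation}\label{ABD}
A'=2zB,\qquad B'=2rD-2zA,\qquad D'=2rB .
\end{equation}
In particular $A''+4z^2A=4zrD$. The variation formula $\delta\tr M=\int\tr(M\delta U)$ gives
\begin{equation}\label{dp}
dp(r)h=-\int Ah,\qquad \partial_zp=\int D .
\end{equation}
Let a dot denote the derivative along $-r'''+6r^2r'$, which differs from $\X(r)$ by a translation, and let
$$V=(4z^2r+2r^3-r'')\mathsf X+2zr'\mathsf Y+(4z^3+2zr^2)\mathsf J .$$
One checks that $\dot U-V'+UV-VU=0$. Hence $\dot M=VM-MV$. It follows that $\X p=0$, $\dot{\mathsf N}=V\mathsf N-\mathsf NV$ and $\dot A=(8z^3+4zr^2)B-4zr'D$. By \eqref{ABD},
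\begin{equation}\label{XA}
\X A=-A'''+6(r^2-\ka^2)A' .
\end{equation}

{\bf Step 2: the main terms.} By \eqref{ABD}, $(B+D)'=2r(B+D)-2zA$. With \eqref{dp} and \eqref{r} this gives
$$\frac{dI_n}{dt}=-\oint_nz\int Ah=-\frac12\oint_n\int(B+D)\mathcal P(q).$$
Let $F=\partial_x^{-1}f\in L^2$. Substituting $q=r'+r^2-\ka^2$ and integrating by parts, we find
$$\frac{dI_n}{dt}=\oint_nz\int(ar-F)A+\oint_n\int\Big(Fr-\frac{a'r+ar^2+\ka^2a+[aq]}2\Big)(B+D).$$
Since $[aq]=[a(r^2-\ka^2)-a'r]$, the last term is admissible by \eqref{ex}. Put
$$b_n=\partial_x^{-1}P_{|n|}(a-\gamma),\qquad \phi_n=\partial_x^{-3}Q_{|n|/8}F .$$
The contribution of $Q_{|n|}a$ to the first term is admissible, because $\|zQ_{|n|}a\|_2\lesssim1$. So is that of $P_{|n|/8}F$, because
$$z\int A\,P_{|n|/8}F=\int rD\cdot4z^2(\partial_x^2+4z^2)^{-1}P_{|n|/8}F,$$
and $|4z^2-k^2|\ge3|z|^2$ in the disc for $|k|\le|n|/8$. Therefore
\begin{equation}\label{three}
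\frac{dI_n}{dt}\equiv\gamma\oint_nz\int rA+\oint_nz\int b_n'rA-\oint_nz\int\phi_n'''A .
\end{equation}

{\bf Step 3: the mean of the damping.} We use an identity of the kind that underlies Whitham averaging; compare \cite{Kr}. Differentiating the equations that define $\mathbf e$ and $\mathbf f$ gives $\dot{\mathbf e}=V\mathbf e-\nu\mathbf e$ and $\dot{\mathbf f}=-\mathbf fV+\nu\mathbf f$, where $\nu$ is the second entry of $V\mathbf e$. Hence
$$\dot\sigma=\mathbf f(\partial_zV)\mathbf e-\partial_z\nu
=-i\big(8zrA+2r'B-(12z^2+2r^2)D\big)-\partial_z\nu .$$
The function $\nu$ is single-valued on the annulus, so $\oint_n\partial_z\nu=0$. Also $\int r'B=\int(2zrA-2r^2D)$, and $\oint_nz^2\int D=\oint_nz^2\partial_zp=-2I_n$. Since $\int\sigma$ is translation invariant, we obtain
\begin{equation}\label{nf1}
\oint_nz\int rA=-2I_n+\frac i{12}\X\oint_n\int\sigma+\frac12\oint_n\int r^2D .
\end{equation}

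{\bf Step 4: the oscillating part of the damping.} Write $b=b_n$. By \eqref{XA} and integration by parts,
$$\X\int brA=\int r\big(3b'A''+3b''A'+(b'''+6\ka^2b')A\big)+\int r^3(4bA'-2b'A).$$
We insert $A'=2zB$ and $A''=4zrD-4z^2A$ and divide by $12z$:
\begin{equation}\label{nf2}
\begin{aligned}
z\int b'rA={}&-\X\int\frac{brA}{12z}+\int r^3\Big(\frac23bB-\frac{b'A}{6z}\Big)\\
&+\int\Big(b'r^2D+\frac12b''rB+\frac{b'''+6\ka^2b'}{12z}\,rA\Big).
\end{aligned}
\end{equation}
We have $\|b\|_\infty+\|b'\|_\infty+\|b''\|_2+\|b'''/z\|_2\lesssim\|a\|_{H^1}$. So the contour integral of the second line is admissible.

{\bf Step 5: the force.} By \eqref{XA},
\begin{equation}\label{nf3}
z\int\phi_n'''A=\X\int z\phi_nA-12\int z^2\phi_n(r^2-\ka^2)B .
\end{equation}
Since $\|\phi_n\|_\infty\lesssim|n|^{-5/2}\|F\|_2$, the contour integral of the last term is admissible.

Now define the admissible sequences
$$K_n=\oint_n\int\Big(\frac{i\gamma}{12}\sigma-\frac{b_nrA}{12z}-z\phi_nA\Big),\qquad
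G_n=\oint_n\Big(\frac23b_nB-\frac{b_n'A}{6z}\Big).$$
By \eqref{three}--\eqref{nf3}, $\frac d{dt}I_n\equiv-2\gamma I_n+\X K_n+\int r^3G_n$. Since $\frac d{dt}K_n=\X K_n+dK_n\,\eta$, this is \eqref{act}.
\end{proof}

\subsection{The Global Well-posedness}

\noindent{\it Proof of Theorem \ref{main}(i).} Let smooth triples $(q_0^j,f^j,a^j)$ converge to $(q_0,f,a)$ in $\dot H^s\times\dot H^{-1}\times H^1$. Let $q^j$ be the corresponding solutions, and fix $T$. By \eqref{tail}, the values $q^j(t)$, $0\le t\le T$, lie in a compact subset of $H^s$. Define $r^j$ as in \eqref{r}, with one $\ka$ for all $j$. The values $r^j(t)$ lie in a compact subset of $L^2$, and we choose $\mathcal K$ to contain its image under $\Phi$.

By Lemma \ref{L4}, $r^j$ is bounded in $L^4_{xt}$, and $\partial_tr^j$ is bounded in $L^2([0,T];H^{-3})$. By the Arzel\`a--Ascoli theorem, $(r^j)$ is precompact in $C([0,T];L^2)$. Any limit point $r$ belongs to $L^4_{xt}$, and by interpolation the convergence also holds in $L^3_{xt}$. We can therefore pass to the limit, for each fixed $n$, in the integrated forms of \eqref{ode} and \eqref{act}.

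Let $r$ and $\tilde r$ be two limit points. They have the same initial value. Put
$$m(t)=\sup_{0\le t'\le t}\|\zeta(t')-\tilde\zeta(t')\|_{\ell^2}.$$
We have $\|r-\tilde r\|_2+\|\eta-\tilde\eta\|_{\ell^2}\lesssim m$, and
$$\|r^3\|_1\lesssim\|r\|_4^2,\qquad \|r^3-\tilde r^3\|_1\lesssim(\|r\|_4^2+\|\tilde r\|_4^2)\,m .$$
Solve \eqref{act} for $I_n-K_n$ with the integrating factor $e^{2\gamma t}$, subtract the formulas for $r$ and $\tilde r$, and apply Lemma \ref{adm}. This gives
$$\|I_n(t)-\tilde I_n(t)\|_{\ell^2(|n|\ge n_0)}\lesssim m(t)+\int_0^t\big(1+\|r\|_4^2+\|\tilde r\|_4^2\big)m\,dt'\lesssim m(t).$$
By \eqref{In}, it follows that $\|\langle n\rangle(|\zeta_n|^2-|\tilde\zeta_n|^2)\|_{\ell^2}\lesssim m$; for the finitely many $|n|<n_0$ this is trivial. Lemma \ref{freq} now yields $\sup_n|\omega_n(\zeta)-\omega_n(\tilde\zeta)|\lesssim m$. Since the frequencies are real, \eqref{ode} implies
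$$|\zeta_n(t)-\tilde\zeta_n(t)|\le\int_0^t\Big(|\omega_n(\zeta)-\omega_n(\tilde\zeta)|\,|\tilde\zeta_n|+|\eta_n-\tilde\eta_n|\Big)dt' .$$
Thus $m(t)\lesssim\int_0^tm\,dt'$, and $m=0$.

Hence the whole sequence $q^j$ converges in $C([0,T];H^{-1})$. Its values lie in a compact subset of $H^s$, so it converges in $C([0,T];H^s)$. Interlacing two approximating sequences shows that the limit does not depend on the approximation. A diagonal argument gives continuous dependence on the data. The semigroup property holds because $q^j(t_0+\cdot)$ is an approximating sequence for the initial value $q(t_0)$. \hfill$\Box$

\medskip
Approximating $(q_0,f,a)$ by Fourier truncations, we see that \eqref{twosided} and \eqref{tail} hold for all solutions.

\section{Global Attractor and Asymptotic Smoothing}

A global attractor is a compact set $\A$ with $S(t)\A=\A$ that attracts every bounded set. In this section $S(t)$ acts on the variable $q$.

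\subsection{Existence and Nonexistence in $\dot H^s(\T)$}

\noindent{\it Proof of Theorem \ref{main}(ii).} Let $\gamma>0$ and fix $0<\ep<\min(1,\gamma)$. Let $q_0^j$ be bounded in $\dot H^s$ and let $t_j\to\infty$. By \eqref{tail},
$$\limsup_{j\to\infty}\|S(t_j)q_0^j\|_{s,N}\lesssim C_0N^s$$
for all large $N$. So the sequence $S(t_j)q_0^j$ is precompact in $H^s$. By \eqref{twosided}, any limit point $q$ satisfies $\ka|q|_\ka\le C_0$ for all large $\ka$. Letting $\ka\to\infty$ gives $\|q\|_2\le2C_0$. Recall that $C_0$ does not depend on the size of the data. Hence the ball
$$\mathcal B=\{q\in\dot L^2:\ \|q\|_2\le2C_0\},$$
which is compact in $\dot H^s$, attracts all bounded sets. A continuous semigroup with a compact attracting set has a global attractor, which lies in that set and is the union of the bounded complete trajectories \cite{BV}. Since these trajectories lie in $\mathcal B$ for every $s$, the attractor does not depend on $s$.

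Now let $\gamma\le0$, and let $\mathcal C$ be any compact subset of $\dot H^s$. The functions $q_0^N=N^{-s}\cos Nx$, $N=1,2,\dots$, form a bounded set in $\dot H^s$. Given $T>1$, apply the lower bound in \eqref{twosided} with $\ep=1/T$ and $\ka=N$. For large $N$ we get
$$N^{1+s}|S(T)q_0^N|_N\ge c-C_0N^s,$$
with an absolute constant $c>0$. On the other hand, $N^{1+s}|g|_N\lesssim\|g\|_{s,N}\lesssim\|g\|_{H^s}$, and $\|g\|_{s,N}\to0$ uniformly on $\mathcal C$. Therefore
$$\liminf_{N\to\infty}\operatorname{dist}_{H^s}\big(S(T)q_0^N,\mathcal C\big)\ge c'>0,$$
with $c'$ independent of $T$. No compact set attracts this bounded set. \hfill$\Box$

\subsection{Compactness in $H^{s+3}(\T)$}

Let $\gamma>0$. We first prove a quasi-stability estimate, in the sense of \cite{CL}.

\begin{lem}\label{squeeze}
There are $T$, $N$ and $C_1$ such that the difference $v=q_1-q_2$ of any two complete trajectories in $\A$ satisfies
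$$\|v(T)\|_2\le\tfrac12\|v(0)\|_2+C_1\mu,\qquad \mu=\sup_{-1\le t\le T+1}\|P_Nv(t)\|_2 .$$
Moreover, $\|P_Nv\|_{C^1([-1,T+1];L^2)}\le C_1\|v(0)\|_2$.
\end{lem}

\begin{proof}
Since $\A\subset\mathcal B$, the trajectories agree on every interval $I$ of length $\delta$ with the solutions of Lemma \ref{L2}. Indeed, both are limits of the same smooth solutions. Put $y=\|v\|_2$. Then
\begin{equation}\label{lip}
\|q_j\|_{Y(I)}\lesssim1,\qquad \sup_Iy\lesssim\|v\|_{Y(I)}\lesssim\inf_Iy .
\end{equation}
The equation for $v$ is
$$v_t=-v'''+3\big((q_1+q_2)v\big)'-av+[av].$$
It gives $\|\partial_tP_Nv\|_2\le C(N)y$, which with \eqref{lip} proves the last assertion. It also gives
\begin{equation}\label{energy}
\frac d{dt}y^2+2\gamma y^2=\int W\partial_x(v^2),\qquad W=2\partial_x^{-1}(a-\gamma)-3(q_1+q_2).
\end{equation}
Here $W$ is bounded in $X_{0,1/2}$ locally in time, because $\partial_x^{-1}(a-\gamma)\in H^{3/2}$. By Lemmas \ref{tri} and \ref{L2} and smooth approximation, \eqref{energy} holds in the sense of distributions in $t$.

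Let $T>2$. Let $\chi$ be a smooth function supported in $[0,T]$ that increases to $1$ on $[0,\delta]$, equals $1$ on $[\delta,T-\delta]$, and decreases on $[T-\delta,T]$. Let $\tilde\chi$ be smooth, equal to $1$ on $[0,T]$ and supported in $[-1,T+1]$. Test \eqref{energy} against $e^{2\gamma t}\chi$, and use \eqref{lip}, a partition of unity and Lemma \ref{tri}. We obtain
$$y(T)^2\le Ce^{-2\gamma T}y(0)^2+C(T)\,y(0)\,\|\tilde\chi v\|_{X_{-\frac12,\frac12}},$$
with $C$ independent of $T$. We estimate $Q_Nv$ by \eqref{lip}, and $P_Nv$ by interpolation between $L^2_t$ and $H^1_t$:
$$\|\tilde\chi v\|_{X_{-\frac12,\frac12}}\le C(T)N^{-\frac12}y(0)+C(N,T)\,y(0)^{\frac12}\mu^{\frac12}.$$
Choose first $T$ and then $N$ large, and apply Young's inequality.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(iii).} As in \cite{LW}, we pass through the time derivative. Let $q$ be a complete trajectory in $\A$. By \eqref{q}, $q_t$ is continuous and uniformly bounded in $H^{-3}$. Apply Lemma \ref{squeeze} to all time translates of $v=q(\cdot+\tau)-q$. Since $\sup_t\|v\|_2$ is finite,
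$$\sup_t\|v(t)\|_2\le2C_1\sup_t\|P_Nv(t)\|_2\lesssim|\tau| .$$
Hence $\|q_t(t)\|_2\lesssim1$ for every $t$. Now write
$$(q-\partial_x^{-3}f)'''=3(q^2)'-aq+[aq]-q_t .$$
The right-hand side is bounded in $H^{-2}$, because $q^2$ is bounded in $L^1$. Since $\partial_x^{-3}f\in H^2$, it follows that $q$ is bounded in $H^1$. The right-hand side is then bounded in $L^2$, so $\A-\partial_x^{-3}f$ is bounded in $H^3$. If $f\in\dot H^s$, then $\A$ is precompact in $H^{s+3}$ because $s<0$. It is closed in $H^s$, so it is compact in $H^{s+3}$.

It remains to bound the dimension. Take a subset of $\A$ with $L^2$-diameter at most $\rho$, and choose a complete trajectory in $\A$ through each of its points. For the differences $v$ of these trajectories, the functions $\rho^{-1}P_Nv$ are bounded in $C^1([-1,T+1])$ and take values in a finite-dimensional space. By the Arzel\`a--Ascoli theorem, the subset splits into at most $J$ pieces on each of which $C_1\mu\le\rho/4$, where $J$ depends neither on $\rho$ nor on the subset. By Lemma \ref{squeeze}, $S(T)$ maps each piece to a set of diameter at most $3\rho/4$. Since $S(T)\A=\A$, iteration covers $\A$ by $J^k$ sets of diameter at most $(3/4)^k\operatorname{diam}\A$. The fractal dimension of $\A$ in $L^2$ is therefore at most $\log J/\log(4/3)$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

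\end{document}
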